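\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fpl}{(-\Delta_X)_p^s}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title{The Cheng--Yau estimate for the fractional $p$-Laplacian:\\[3pt] semigroup formula, Ricci curvature and Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional $p$-Laplacian defined through the heat semigroup on a complete manifold with Ricci curvature bounded below, and more generally on an $\mathrm{RCD}(-\kappa,N)$ space. For all $0<s<1$ and $1<p<\infty$ we prove that fractional $p$-harmonic functions are locally Lipschitz, and that the nonnegative ones satisfy the Cheng--Yau gradient estimate with a constant depending only on $N$, $s$ and $p$. For bounded right-hand sides and $sp\neq p-1$ we obtain the H\"older exponent $\min\{1,sp/(p-1)\}$, endpoint included. The Harnack inequality and Liouville theorems follow.

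The proof splits the time integral in the semigroup formula and uses the large times as a monotone reaction term. It needs no translations, charts or second derivatives.
\end{abstract}

\section{Introduction}

Let $X$ be a complete $N$-dimensional Riemannian manifold with $\mathrm{Ric}\ge-\kappa$, where $\kappa\ge0$. Cheng and Yau \cite{CY} proved that a positive harmonic function in a ball $B_{2R}$ satisfies
\begin{equation}\label{eq:CY}
|\nabla u|\le C\Big(\frac1R+\sqrt\kappa\Big)u\qquad\text{in }B_R,
\end{equation}
with $C$ depending only on $N$. The strength of this estimate is that it involves neither the sectional curvature nor the injectivity radius. It also holds for $p$-harmonic functions \cite{WZ}.

The nonlocal analogue of the $p$-Laplacian in $\R^n$ is the singular integral of $\Phi(u(x)-u(y))$ against $|x-y|^{-n-sp}$, where $\Phi(\xi)=|\xi|^{p-2}\xi$. Del Teso, G\'omez-Castro and V\'azquez \cite[Theorem 2.1]{dTGV} showed that, up to a constant factor, it equals
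\begin{equation}\label{eq:op}
\fpl u(x)=\int_0^\infty e^{t\Delta}\big[\Phi(u(x)-u(\cdot))\big](x)\dd\nu(t),\qquad \mathrm d\nu(t)=\frac{\mathrm dt}{t^{1+sp/2}},
\end{equation}
with $X=\R^n$. They proposed the semigroup formula as a definition on manifolds, and suggested that their representations could serve in regularity theory \cite[Sections 8.2 and 9]{dTGV}.

\medskip
\noindent{\bf Aim and main results.} We develop the first order regularity theory of \eqref{eq:op} under a lower Ricci bound alone. For every $s\in(0,1)$ and $p\in(1,\infty)$ we prove the following.

\smallskip
\noindent\ (i) Locally bounded weak solutions of $\fpl u=0$ are locally Lipschitz, see Theorem \ref{thm:lip}.

\noindent\ (ii) If $\fpl u=0$ in $B_{2R}$ and $u\ge0$ in $X$, then \eqref{eq:CY} holds with $C=C(N,s,p)$. This is our main result, Theorem \ref{thm:CY}.

\noindent\ (iii) If $\fpl u$ is bounded and $sp\ne p-1$, then $u\in C^{0,\gamma}_{\rm loc}$ with $\gamma=\min\{1,sp/(p-1)\}$, see Theorem \ref{thm:data}.

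\smallskip
The results hold on all $\mathrm{RCD}(-\kappa,N)$ spaces. They therefore cover weighted manifolds, Ricci limit spaces, and convex domains with the Neumann semigroup. Section \ref{sec:app} contains the Liouville theorems, Section \ref{sec:final} explains the idea of the proof and its limits, and an appendix collects the technical lemmas.

\medskip
\noindent{\bf Comments on related literature.} In $\R^n$, H\"older continuity and the Harnack inequality are due to Di Castro, Kuusi and Palatucci \cite{DKP1,DKP2}. Exponents below $\min\{1,sp/(p-1)\}$ were reached in \cite{BLS,GL}, and the endpoint by Biswas and Topp \cite{BT}. For the homogeneous equation, Lipschitz continuity was proved for $sp>p-2$ by Biswas and Sen \cite{BS}, and $C^{1,\alpha}$ regularity for $2\le p<2/(1-s)$ by Giovagnoli, Jesus and Silvestre \cite{GJS}. Very recently Lee, Ok and Song \cite{LOS} obtained both for all $s$ and $p$. Thus (i) and (iii) are known in $\R^n$. The proofs use difference quotients along translations, or the Ishii--Lions method with second order expansions of the distance. A Ricci bound provides neither.

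For the local $p$-Laplacian, \eqref{eq:CY} was proved by Kotschwar and Ni \cite{KN} under a sectional curvature bound and by Wang and Zhang \cite{WZ} under a Ricci bound. RCD spaces are treated by Benatti and Violo \cite{BV} and by Schulz and Violo \cite{SV}. These works rest on the Bochner inequality. For the linear operator \eqref{eq:op} with $p=2$ on manifolds we refer to \cite{BGS,CFS}. To our knowledge, no gradient estimate under a Ricci bound was available for \eqref{eq:op} when $p\ne2$.

We borrow three ideas. The first is to prove gradient bounds by coupling heat kernels, as in \cite{Cr}. The second is to regard a far part of the nonlocal integral as a monotone reaction term, as in \cite{LOS}. The third is the use of the long range term of good sign in De Giorgi's method, as in \cite{CCV,Co}. The new ingredient is Proposition \ref{prop:step}, which improves the reaction term and a Lipschitz approximation of the solution together, one scale at a time.

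\section{The operator under a Ricci bound}\label{sec:setting}

Throughout, $(X,d,\mu)$ is an $\mathrm{RCD}(-\kappa,N)$ space with $\kappa\ge0$, $1<N<\infty$ and $\mu$ of full support, see \cite{AGS,EKS}. It is proper and geodesic, and its heat semigroup $e^{t\Delta}$ has a symmetric kernel $h_t$. The reader may think of a complete manifold of dimension at most $N$ with $\mathrm{Ric}\ge-\kappa$. We write $|\nabla u|(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$ and $Du(x,y)=u(x)-u(y)$. Space integrals are taken with respect to $\mu$. We set
\[
J_r=\int_0^{r^2}h_t\dd\nu(t),\qquad K_r=\int_{r^2}^\infty h_t\dd\nu(t),\qquad K=J_r+K_r,
\]
and we define the tail
\[
T(u;o,R)=\Big(R^{sp}\int_X|u(y)|^{p-1}K_R(o,y)\Big)^{1/(p-1)}.
\]
By Lemma \ref{lem:kernel}, its finiteness does not depend on $o$ or on $R\le\kappa^{-1/2}$.

Let $\Omega\subset X$ be open. A \emph{test function} in $\Omega$ is a bounded function $\varphi$ with compact support in $\Omega$ and $\iint_{X\times X}|D\varphi|^pK<\infty$. A measurable $u:X\to\R$ is a \emph{weak solution} of $\fpl u=f$ in $\Omega$ if it has finite tail, it is bounded and satisfies $\iint_{U\times U}|Du|^pK<\infty$ on each compact $U\subset\Omega$, and
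\begin{equation}\label{eq:weak}
\frac12\iint_{X\times X}\Phi(Du)\,D\varphi\,K=\int_Xf\varphi\qquad\text{for all test functions }\varphi.
\end{equation}

\noindent{\bf Normalization.} Replacing $d$ by $d/R$ replaces $\kappa$ by $\kappa R^2$ and multiplies the operator by $R^{sp}$. Multiplying $\mu$ by a constant does not change the operator. In the proofs we therefore work in the \emph{normalized setting}
\[
\kappa\le1,\qquad B_\rho=B_\rho(o),\qquad\mu(B_1)=1,\qquad k(y)=K_1(o,y),\qquad T(u)=T(u;o,1).
\]
The letters $c,C$ denote positive constants depending only on $N,s,p$ and on the parameters indicated in each statement. We put
\[
a=\min\{1,p-1\},\qquad q=\max\{2,p\}.
\]

\noindent{\bf The heat semigroup.} Let $\kappa\le1$ and $V(x,r)=\mu(B_r(x))$. We use only the following known facts.

\smallskip
\noindent(H1) \emph{Volume and Gaussian bounds} \cite{LY,JLZ}. We have $e^{t\Delta}[1]=1$, and $V(x,R)\le C(R/r)^NV(x,r)$ for $r\le R\le20$. For $0<t\le4$ and $d(x,x')\le\sqrt t$,
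\[
\frac{c\,e^{-d(x,y)^2/3t}}{V(x,\sqrt t)}\le h_t(x,y)\le\frac{C\,e^{-d(x,y)^2/6t}}{V(x,\sqrt t)},\qquad
|h_t(x,y)-h_t(x',y)|\le\frac{d(x,x')}{\sqrt t}\,\frac{C\,e^{-d(x,y)^2/6t}}{V(x,\sqrt t)}.
\]
(H2) \emph{The Li--Yau Harnack inequality} \cite{LY,Ji}. For $F\ge0$ and $0<t<t'\le5$,
\[
e^{t\Delta}[F](x)\le(t'/t)^C\exp\Big(\frac{C\,d(x,x')^2}{t'-t}\Big)\,e^{t'\Delta}[F](x').
\]
(H3) \emph{Coupling} \cite{vRS,Sa}. For all $x,x'$ and $t>0$ there is a probability measure on $X\times X$ with marginals $h_t(x,\cdot)\mu$ and $h_t(x',\cdot)\mu$, concentrated on $\{(y,y'):d(y,y')\le e^td(x,x')\}$.

\smallskip
In the normalized setting, (H1) gives $cr^N\le V(x,r)\le C$ for $x\in B_8$ and $r\le10$. Comparing the upper bounds at time $t\le1$ with the lower bound at time $4t$, we also get
\begin{equation}\label{eq:G}
h_t(x,y)+\frac{\sqrt t}{d(x,x')}\,|h_t(x,y)-h_t(x',y)|\le Ce^{-d(x,y)^2/12t}\,h_{4t}(x,y)
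\end{equation}
for $d(x,x')\le\sqrt t$, the second term being zero if $x'=x$. Finally, we recall the elementary inequality
\begin{equation}\label{eq:Phi}
c\beta(|\xi|+\beta)^{p-2}\le|\Phi(\xi\pm\beta)-\Phi(\xi)|\le C\beta(|\xi|+\beta)^{p-2},\qquad\xi\in\R,\ \beta>0.
\end{equation}

\section{Splitting the semigroup formula}\label{sec:step}

This section contains the inductive step behind all our results. We work in the normalized setting and put $B=B_4$. Let $E:B_2\times\R\to\R$ be continuous, and nondecreasing in the second variable. We assume that $|u|\le1$ in $B$, that $\iint_{B\times B}|Du|^pK<\infty$, and that
\begin{equation}\label{eq:reg}
\frac12\iint_{B\times B}\Phi(Du)\,D\varphi\,K+\int E(x,u(x))\varphi=\int f\varphi
\end{equation}
for all test functions $\varphi$ in $B_2$. We freeze $u$ in the part of the operator that comes from times $t>r^2$, that is, we define
\[
G_r(x,\xi)=E(x,\xi)+\int_{r^2}^\infty e^{t\Delta}\big[\chi_B\Phi(\xi-u)\big](x)\dd\nu(t).
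\]
This function is continuous, and nondecreasing in $\xi$. Equation \eqref{eq:reg} becomes
\begin{equation}\label{eq:split}
\frac12\iint_{B\times B}\Phi(Du)\,D\varphi\,J_r+\int G_r(x,u(x))\varphi=\int f\varphi.
\end{equation}

We say that $G_r$ is \emph{$M$-monotone} in an open set $Q\subset B_2\times\R$ if for each compact $Q'\subset Q$ there is $\ell_0>0$ such that
\[
G_r(x,\xi)\le G_r\big(x',\xi+Md(x,x')\big)\qquad\text{whenever }(x,\xi)\in Q',\ d(x,x')\le\ell_0.
\]
The property persists if $M$ is increased. We use it in the sets
\[
Q(\rho,w,\delta)=\{(x,\xi):x\in B_\rho,\ |\xi-w(x)|<\delta\}.
\]

\begin{proposition}\label{prop:step}
Given $A>1$, there are $r_*,c_*\in(0,1)$ and $C_*\ge1$, depending on $N,s,p,A$, with the following property. Let
\[
0<r\le r_*,\quad\veps=r^{1/4},\quad1\le\rho\le2,\quad1\le M\le1/r,\quad r^{1/(4q)}\le\theta\le1,\quad\delta=\theta Mr.
\]
Let $w:X\to[-1,1]$ be $M$-Lipschitz. Assume that $|u-w|\le\delta$ a.e.\ in $B_\rho$, that $G_{2r}$ is $M$-monotone in $Q(\rho,w,A\delta)$, and that
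\begin{equation}\label{eq:f}
\|f\|_{L^\infty(B_2)}\le c_*\theta^{q-1}(Mr)^{p-1}r^{-sp}.
\end{equation}
Set $M'=M\big(1+C_*(\theta^a+r^{1/2})\big)$. Then:
\begin{itemize}
\item[\rm(a)] $G_r$ is $M'$-monotone in $Q(\rho-3\veps,w,A\delta)$;
\item[\rm(b)] there is an $M'$-Lipschitz $v:X\to\R$ with $|v-w|\le\delta$ in $X$ and $|u-v|\le\delta/4$ a.e.\ in $B_{\rho-6\veps}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: Proof of (a).} Let $\Psi$ be the odd function with $\Psi'(\xi)=\inf_{|e|\le\delta}\Phi'(\xi+e)$. For $\xi\ge0$ it is given by
\[
\Psi(\xi)=(\xi-\delta)_+^{p-1}\quad\text{if }p\ge2,\qquad\Psi(\xi)=(\xi+\delta)^{p-1}-\delta^{p-1}\quad\text{if }p<2.
\]
Let $\eta:X\to[0,1]$ be $\veps^{-1}$-Lipschitz, equal to $1$ in $B_{\rho-2\veps}$ and to $0$ outside $B_{\rho-\veps}$. Put $b_\xi=\chi_B\Phi(\xi-u)-\eta\Psi(\xi-w)$. Then $G_r=G_{2r}+H_1+H_2$, where
\[
H_1(x,\xi)=\int_{r^2}^{4r^2}e^{t\Delta}[\eta\Psi(\xi-w)](x)\dd\nu,\qquad H_2(x,\xi)=\int_{r^2}^{4r^2}e^{t\Delta}[b_\xi](x)\dd\nu.
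\]
By the choice of $\Psi$, both $b_\xi$ and $H_2$ are nondecreasing in $\xi$.

Let $(x,\xi)$ range in a compact subset of $Q(\rho-3\veps,w,A\delta)$, and let $\ell=d(x,x')>0$ be small. For $\beta\in(0,r]$, to be chosen, set
\[
\omega(y)=(|\xi-u(y)|+\beta)^{p-2},\qquad W=\int_B\omega(y)K_r(x,y).
\]
Clearly $|\Phi(\xi-u)|\le C\omega$ in $B$. We claim that, for a.e.\ $y\in B_\rho$,
\begin{equation}\label{eq:Psi}
|\Psi(\xi-w)|\le C\omega,\qquad|\Phi(\xi-u)-\Psi(\xi-w)|\le C\theta^aM\big(r+d(x,y)\big)\omega.
\end{equation}
If $p\ge2$, then $\Psi(\xi-w)=\Phi(\tau)$, where $\tau$ lies between $0$ and $\xi-u$ and $|\xi-u-\tau|\le2\delta$. Both bounds follow. If $p<2$, the first bound holds because $\omega\ge c$. The left-hand side of the second is at most $3\delta^{p-1}=3\theta^a(Mr)^{p-1}$, and $|\xi-u(y)|+\beta\le CM(r+d(x,y))$. This proves \eqref{eq:Psi}.

Since $\eta=1$ in $B_\veps(x)$, we deduce that
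\[
|b_\xi(y)|\le C\Big(\theta^aM\big(r+d(x,y)\big)+\veps^{-2}d(x,y)^2\Big)\omega(y)\chi_B(y).
\]
We use \eqref{eq:G}, whose Gaussian factor absorbs the powers of $d(x,y)/r$, and the bound $\int_{r^2}^{4r^2}h_{4t}\dd\nu\le CK_r$. As $r\veps^{-2}=r^{1/2}$, we get
\begin{equation}\label{eq:H2}
H_2(x,\xi)\le H_2(x',\xi)+C\ell(\theta^aM+r^{1/2})W.
\end{equation}

For $H_1$ we use the coupling (H3). Let $\xi'=\xi+e^{4r^2}M\ell$. If $d(y,y')\le e^{4r^2}\ell$, then $\xi-w(y)\le\xi'-w(y')$, and hence
\[
\eta(y)\Psi(\xi-w(y))-\eta(y')\Psi(\xi'-w(y'))\le(\eta(y)-\eta(y'))\,\Psi(\xi-w(y)).
\]
For small $\ell$ the right-hand side vanishes unless $y\in B_\rho$ and $d(x,y)\ge\veps/2$. By \eqref{eq:Psi} it is at most $C\ell\veps^{-2}d(x,y)\omega(y)\chi_B(y)$. Integrating and using \eqref{eq:G} again,
\begin{equation}\label{eq:H1}
H_1(x,\xi)\le H_1(x',\xi')+C\ell r^{1/2}W.
\end{equation}

We have $G_{2r}(x,\xi)\le G_{2r}(x',\xi')$ by assumption, and $H_2(x',\xi)\le H_2(x',\xi')$. So \eqref{eq:H2} and \eqref{eq:H1} give
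\[
G_r(x,\xi)\le G_r(x',\xi')+C\ell(\theta^aM+r^{1/2})W.
\]
On the other hand, $G_r(x,\xi-\beta)\le G_r(x,\xi)-c\beta W$ by \eqref{eq:Phi}. We choose $\beta=C'\ell(\theta^aM+r^{1/2})$ with $C'$ large, which is at most $r$ for small $\ell$. Then $G_r(x,\xi-\beta)\le G_r(x',\xi')$. Replacing $\xi$ by $\xi+\beta$ we obtain (a), for a suitable $C_*$.

\medskip
\noindent\textbf{Step 2: Construction of $v$.} We solve a double obstacle problem. Let $\zeta:X\to[0,1]$ be $\veps^{-1}$-Lipschitz, equal to $1$ in $B_{\rho-5\veps}$ and to $0$ outside $B_{\rho-4\veps}$. The obstacles $\psi_\pm=w\pm\delta\zeta$ are $M'$-Lipschitz. The set
\[
\mathcal K=\{v:\ \psi_-\le v\le\psi_+,\ \Lip v\le M'\}
\]
is nonempty, convex and compact for the uniform norm. Put $\lambda=M^{p-2}r^{p-1-sp}$ and fix $\sigma\in(0,r)$. For $v\in\mathcal K$ and $x\in B_2$ define
\[
F_v(x,\xi)=\int_{\sigma^2}^{r^2}e^{t\Delta}[\Phi(\xi-v)](x)\dd\nu+G_r(x,\xi)+\lambda(\xi-w(x))+L(\xi-v(x)).
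\]
Here $L>0$ is so large that the sum of the first three terms has modulus at most $L\sigma$ whenever $v\in\mathcal K$, $\zeta(x)>0$ and $|\xi-w(x)|\le\delta$. The function $F_v(x,\cdot)$ is continuous and increases with slope at least $L$. Let $Sv(x)$ be the point of $[\psi_-(x),\psi_+(x)]$ closest to its unique zero, and let $Sv=w$ outside $B_2$. Then
\begin{equation}\label{eq:S}
F_v(x,Sv(x))\ge0\ \text{ if }Sv(x)<\psi_+(x),\qquad F_v(x,Sv(x))\le0\ \text{ if }Sv(x)>\psi_-(x).
\end{equation}
By the choice of $L$, this implies $|Sv-v|\le\sigma$.

We claim that $Sv\in\mathcal K$. Since $X$ is geodesic, it is enough to show that $Sv(x')\le\xi'$ when $\ell=d(x,x')$ is small, where $\xi=Sv(x)$ and $\xi'=\xi+M'\ell$. If $\xi=\psi_+(x)$, then $\xi'\ge\psi_+(x')$ and we are done. Otherwise $\zeta(x)>0$ and $F_v(x,\xi)\ge0$. Since $\xi'\ge\psi_-(x')$, it suffices by \eqref{eq:S} to prove
\begin{equation}\label{eq:Fmon}
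F_v(x,\xi)\le F_v(x',\xi').
\end{equation}
The second term of $F_v$ satisfies this inequality by (a), and the fourth because $\Lip v\le M'$. The third term increases by at least
\[
\lambda(M'-M)\ell\ge r^{-1/2}\,\ell M^{p-1}r^{p-sp}.
\]
For the first term, let $x_t$ be the point on a geodesic from $x$ to $x'$ with $d(x_t,x')=e^{-t}\ell$. By (H3),
\[
e^{t\Delta}[\Phi(\xi-v)](x_t)\le e^{t\Delta}[\Phi(\xi'-v)](x').
\]
Moreover $d(x,x_t)\le t\ell$, and $|\xi-v(y)|\le M'(\sqrt t+d(x,y))$ for $t\ge\sigma^2$. Hence \eqref{eq:G} gives
\[
\big|e^{t\Delta}[\Phi(\xi-v)](x)-e^{t\Delta}[\Phi(\xi-v)](x_t)\big|\le C\ell M^{p-1}t^{p/2}.
\]
Thus the first term decreases by at most $C\ell M^{p-1}r^{p-sp}$. This proves \eqref{eq:Fmon} if $r_*$ is small.

The map $S:\mathcal K\to\mathcal K$ is continuous, so it has a fixed point $v_\sigma$ by Schauder's theorem. Along a sequence $\sigma\to0$ we have $v_\sigma\to v\in\mathcal K$ uniformly. Let $\varphi\ge0$ be a test function vanishing a.e.\ outside $\{v\le\psi_+-\delta/8\}$. For small $\sigma$ we have $F_{v_\sigma}(x,v_\sigma(x))\ge0$ on this set. We multiply by $\varphi$, integrate, symmetrize and let $\sigma\to0$. The result is
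\begin{equation}\label{eq:v}
\frac12\iint_{X\times X}\Phi(Dv)\,D\varphi\,J_r+\int\big(G_r(x,v(x))+\lambda(v-w)\big)\varphi\ge0.
\end{equation}
Dominated convergence applies because $d^{p-1}|D\varphi|J_r$ is integrable, by H\"older's inequality and Lemma \ref{lem:kernel}(c). The opposite inequality holds if $\varphi\ge0$ vanishes a.e.\ outside $\{v\ge\psi_-+\delta/8\}$.

\medskip
\noindent\textbf{Step 3: An energy inequality for $z=u-v$.} We know that $|z|\le2\delta$ a.e.\ in $B_\rho$. For $i\ge0$ let
\[
m_i=\tfrac\delta4(1-2^{-i-1}),\qquad U_i=B_{\rho-6\veps+2^{-i}\veps},\qquad Z_i=\{z>m_i\}\cap U_i,\qquad Y_i=\mu(Z_i).
\]
Let $\eta:X\to[0,1]$ now be a $2^{i+2}\veps^{-1}$-Lipschitz function, equal to $1$ in $U_{i+1}$, whose support is at distance at least $2^{-i-2}\veps$ from $X\setminus U_i$. Take $\varphi=\eta^q(z-m_i)_+$. Where $\varphi>0$ we have $v<u-\delta/8\le\psi_+-\delta/8$, so \eqref{eq:v} applies. We subtract it from \eqref{eq:split}. Writing $\Theta=\Phi(Du)-\Phi(Dv)$, and using that $u\chi_B$ and $v$ are bounded by $2$, we find
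\begin{multline}\label{eq:energy}
\frac12\iint_{U_i\times U_i}\Theta\,D\varphi\,J_r+\int\big(G_r(x,u)-G_r(x,v)-f\big)\varphi\\
\le\int\varphi(x)\Big(\lambda\delta+C\int_{X\setminus U_i}J_r(x,y)\Big).
\end{multline}
Put $\mathcal E=(Mr)^pr^{-sp}$, and note that $2^{-i-4}\delta\chi_{Z_{i+1}}\le\varphi\le2Mr\chi_{Z_i}$. We estimate the three parts of \eqref{eq:energy}.

\emph{The right-hand side.} By Lemma \ref{lem:kernel}(c) with $m=2p$, the inner integral is at most $C(2^ir/\veps)^{2p}r^{-sp}$. Since $(r/\veps)^{2p}\le r^{1/2}(Mr)^{p-1}$, the right-hand side is at most $C4^{qi}r^{1/2}\mathcal EY_i$.

\emph{The reaction term.} For a.e.\ $x\in Z_i$ and $y\in B_r(x)$ we have $\delta/8\le z(x)\le2\delta$ and $|Du(x,y)|\le3Mr$. By \eqref{eq:Phi} and Lemma \ref{lem:kernel}(e),
\[
G_r(x,u(x))-G_r(x,v(x))\ge c\int_{B_r(x)}z(x)\big(|Du|+z(x)\big)^{p-2}K_r(x,y)\ge2c_*\theta^{q-1}(Mr)^{p-1}r^{-sp}.
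\]
This fixes $c_*$. By \eqref{eq:f}, the second integral in \eqref{eq:energy} is at least $c2^{-i}\theta^q\mathcal EY_{i+1}$.

\emph{The double integral.} If $x,y\in Z_i$, we apply Lemma \ref{lem:alg} with $\xi=Dv$. Since $\delta|D\eta|\le C2^ir^{1/2}Md$, it gives $\Theta D\varphi\ge-C2^{qi}r^{1/2}(Md)^p$. By Lemma \ref{lem:kernel}(c), these pairs contribute at least $-C2^{qi}r^{1/2}\mathcal EY_i$. For all other pairs $\Theta D\varphi\ge0$, because $\Theta$ has the sign of $Dz$. If moreover $x\in Z_{i+1}$ and $y\in U_i\setminus Z_i$, then $Dz\ge2^{-i-4}\delta$, and \eqref{eq:Phi} gives $\Theta D\varphi\ge c(2^{-i}\delta)^q$.

Altogether,
\begin{equation}\label{eq:DG}
2^{-i}\theta^q\mathcal E\,Y_{i+1}+(2^{-i}\delta)^q\iint_{Z_{i+1}\times(U_i\setminus Z_i)}J_r\le C4^{qi}r^{1/2}\mathcal E\,Y_i.
\end{equation}

\noindent\textbf{Step 4: Proof of (b).} Since $\theta^q\ge r^{1/4}$, the first term of \eqref{eq:DG} yields
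\begin{equation}\label{eq:I}
Y_{i+1}\le C8^{qi}r^{1/4}Y_i.
\end{equation}
Let $\alpha=(3q+1)/(sp)>3$ and $\varrho_i=(2^{-i}r)^\alpha$, and let $c_0$ be the constant of Lemma \ref{lem:kernel}(e). Fix an integer $i_0>4\alpha N$. By \eqref{eq:I} we have $Y_{i_0}\le Cr^{i_0/4}$. So, if $r_*$ is small,
\begin{equation}\label{eq:ind}
Y_i\le c_0\varrho_i^N
\end{equation}
holds for $i=i_0$. Suppose that it holds for some $i\ge i_0$. For $x\in Z_{i+1}$ we have $B_{\varrho_i}(x)\subset U_i$, so the double integral in \eqref{eq:DG} is at least $c\varrho_i^{-sp}Y_{i+1}$ by Lemma \ref{lem:kernel}(e). Using $\delta\ge r^2$ and $\mathcal E\le r^{-q}$, we get
\[
Y_{i+1}\le C8^{qi}r^{-3q}\varrho_i^{sp}\,Y_i\le Cr\,Y_i\le2^{-\alpha N}Y_i
\]
if $r_*$ is small. Hence \eqref{eq:ind} holds for all $i\ge i_0$, and $z\le\delta/4$ a.e.\ in $B_{\rho-6\veps}$. The same argument, with the opposite of \eqref{eq:v}, gives $-z\le\delta/4$.
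\end{proof}

\section{H\"older and Lipschitz regularity}\label{sec:reg}

Iterating Proposition \ref{prop:step} gives the following two theorems. We identify solutions with their continuous representatives.

\begin{theorem}\label{thm:data}
Let $s\in(0,1)$, $p\in(1,\infty)$ and $\kappa R^2\le1$. Let $\gamma=\min\{1,sp/(p-1)\}$ if $sp\ne p-1$, and let $\gamma\in(0,1)$ be arbitrary if $sp=p-1$. If $u$ is a weak solution of $\fpl u=f$ in $B_{5R}(o)$ and $f$ is bounded, then
\[
R^\gamma[u]_{C^{0,\gamma}(B_R(o))}\le C\Big(\|u\|_{L^\infty(B_{4R}(o))}+T(u;o,R)+\big(R^{sp}\|f\|_\infty\big)^{\frac1{p-1}}\Big),
\]
where $C=C(N,s,p,\gamma)$.
\end{theorem}

\begin{theorem}\label{thm:lip}
Let $s\in(0,1)$ and $p\in(1,\infty)$. Every weak solution of $\fpl u=0$ in an open set is locally Lipschitz there. More precisely, in the normalized setting, let $u$ be a weak solution in $B_5$ with $|u|\le1$ in $B_4$ and
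\begin{equation}\label{eq:RH}
\int_X|\xi-u|^{p-1}k\le\Lambda\int_X|\xi-u|^{(p-2)_+}k\qquad\text{for all }|\xi|\le2,
\end{equation}
where $\Lambda\ge1$ and $0^0=1$. Then $\Lip(u;B_1)\le C(N,s,p,\Lambda)$.
\end{theorem}

\begin{remark}
For $sp<p-1$ the estimate of Theorem \ref{thm:data} fails with any larger exponent, already in $\R^n$. To see this, test it with $\tau^{sp/(p-1)}u(x/\tau)$, where $0\neq u\in C_c^1(\R^n)$, and let $\tau\to0$.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:data} and \ref{thm:lip}]
We work in the normalized setting. For Theorem \ref{thm:lip} we put $\gamma=1$. In both cases let $A=(1-2^{-\gamma})^{-1}$.

\medskip
\noindent\textbf{Step 1: Reduction to \eqref{eq:reg}.} For $x\in B_2$ let
\[
E_0(x,\xi)=\int_{X\setminus B}\Phi(\xi-u(y))K(x,y).
\]
It is nondecreasing in $\xi$. By Lemma \ref{lem:kernel}(d) it is continuous, and $|E_0(x,\xi)|\le C(|\xi|+T(u))^{p-1}$. For Theorem \ref{thm:lip}, equation \eqref{eq:reg} holds with $E=E_0$ and $f=0$. For Theorem \ref{thm:data} we take $E=0$ and replace $f$ by $f-E_0(x,u(x))$. By homogeneity we may then assume that $|u|\le1$ in $B$ and $|f|\le1$ in $B_2$. In both cases we must bound $[u]_{C^{0,\gamma}(B_1)}$.

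\medskip
\noindent\textbf{Step 2: The first scale.} Let $r_0\le1/2$, and in the case of Theorem \ref{thm:lip} let also $r_0\le1/\Lambda$. We claim that
\begin{equation}\label{eq:start}
G_{2r_0}\text{ is }(C_0/r_0)\text{-monotone in }B_2\times(-A,A),
\end{equation}
with $C_0=C_0(N,s,p,\gamma)$. Let $(x,\xi)$ belong to this set, let $\ell=d(x,x')$ be small, and let $\omega=(|\xi-u|+\beta)^{p-2}$ with $0<\beta\le1$. Put
\[
W=\int_B\omega(y)K_{2r_0}(x,y)+\int_{X\setminus B}\omega(y)K(x,y),
\]
omitting the last integral when $E=0$. By Lemma \ref{lem:kernel}(a), when $x$ is replaced by $x'$ the function $G_{2r_0}-E$ changes by at most $C\ell W/r_0$. When $E=E_0$, Lemma \ref{lem:kernel}(b),(d) and \eqref{eq:RH} give
\[
|E(x,\xi)-E(x',\xi)|\le C\ell\int_X|\xi-u|^{p-1}k\le C\ell\Lambda\int_X\omega k\le C\ell W/r_0.
\]
For $p<2$ we used here that $\omega k\ge c$ in $B$. By \eqref{eq:Phi} we have $G_{2r_0}(x,\xi-\beta)\le G_{2r_0}(x,\xi)-c\beta W$. The choice $\beta=C_0\ell/r_0$ gives $G_{2r_0}(x,\xi-\beta)\le G_{2r_0}(x',\xi)$, which proves \eqref{eq:start}.

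\medskip
\noindent\textbf{Step 3: Choice of parameters.} Let $r_j=2^{-j}r_0$, with $r_0$ small, and let $\rho_0=2$ and $\rho_{j+1}=\rho_j-6r_j^{1/4}$. Then $\rho_j\ge1$ for all $j$. We now define $M_j$ and $\delta_j$, and we write $\theta_j=\delta_j/(M_jr_j)$.

If $\gamma<1$, fix $\theta\in(0,1)$ with $C_0\theta\le1$ and $2C_*\theta^a\le2^{1-\gamma}-1$, and set
\[
M_j=r_j^{\gamma-1},\qquad\delta_j=\theta r_j^\gamma.
\]
Since $\gamma(p-1)\le sp$, the right-hand side of \eqref{eq:f} is at least $c_*\theta^{q-1}$ for all $j$.

If $\gamma=1$, fix $0<b\le1/(4q)$. For Theorem \ref{thm:data} we also require $b(q-1)\le sp-p+1$. Set
\[
\delta_j=2r_j^{1+b},\qquad M_0=1,\qquad M_{j+1}=M_j\big(1+C_*((2r_j^b)^a+r_j^{1/2})\big).
\]
For small $r_0$ we have $1\le M_j\le2$, so $r_j^b\le\theta_j\le2r_j^b$. In the case of Theorem \ref{thm:data}, the right-hand side of \eqref{eq:f} is at least $c_*$.

With either choice, and $r_0$ small, the numbers $r_j,\rho_j,M_j,\theta_j$ lie in the ranges required by Proposition \ref{prop:step}. The corresponding $M'$ is at most $M_{j+1}$, and
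\begin{equation}\label{eq:par}
\delta_j/4\le\delta_{j+1},\qquad\delta_j+A\delta_{j+1}\le A\delta_j,\qquad\sum_j\delta_j\le1,\qquad C_0\delta_0/r_0\le M_0.
\end{equation}

\noindent\textbf{Step 4: Iteration.} We replace $u$, $f$ and $E(x,\xi)$ by $\delta_0u$, $\delta_0^{p-1}f$ and $\delta_0^{p-1}E(x,\xi/\delta_0)$. For small $r_0$, condition \eqref{eq:f} then holds for all $j$. We construct $M_j$-Lipschitz functions $w_j$ with $|w_j|\le\sum_{i<j}\delta_i$ such that
\[
|u-w_j|\le\delta_j\ \text{ a.e.\ in }B_{\rho_j},\qquad G_{2r_j}\text{ is }M_j\text{-monotone in }Q(\rho_j,w_j,A\delta_j).
\]
By \eqref{eq:start} and \eqref{eq:par} we can take $w_0=0$. Given $w_j$, let $w_{j+1}$ be the function $v$ of Proposition \ref{prop:step}. It has the required properties, since $G_{2r_{j+1}}=G_{r_j}$ and, by \eqref{eq:par},
\[
Q(\rho_{j+1},w_{j+1},A\delta_{j+1})\subset Q(\rho_j-3r_j^{1/4},w_j,A\delta_j).
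\]
The $w_j$ converge uniformly, and their limit equals $u$ a.e.\ in $B_1$. Therefore
\[
|u(x)-u(y)|\le M_jd(x,y)+2\delta_j\qquad\text{for all }x,y\in B_1\text{ and }j\ge0.
\]
If $\gamma=1$ we let $j\to\infty$. If $\gamma<1$ we take the least $j$ with $r_j\le d(x,y)$. This proves both estimates.

It remains to prove the first assertion of Theorem \ref{thm:lip}. After rescaling around a given point, we only need \eqref{eq:RH} for some finite $\Lambda$. Its left-hand side is bounded for $|\xi|\le2$. If $u$ is not a.e.\ constant, the integral on the right is a positive continuous function of $\xi$. So such a $\Lambda$ exists.
\end{proof}

\section{The Cheng--Yau estimate}\label{sec:CY}

We can now prove the main result.

\begin{theorem}\label{thm:CY}
Let $X$ be an $\mathrm{RCD}(-\kappa,N)$ space, $s\in(0,1)$, $p\in(1,\infty)$ and $R>0$. Let $u$ be a weak solution of $\fpl u=0$ in $B_{2R}(o)$ with $u\ge0$ in $X$. Then $u$ is locally Lipschitz in $B_{2R}(o)$, and
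\[
|\nabla u|\le C(N,s,p)\Big(\frac1R+\sqrt\kappa\Big)u\qquad\text{in }B_R(o).
\]
\end{theorem}

The point is that nonnegative solutions satisfy \eqref{eq:RH} with a universal $\Lambda$. This rests on two lemmas, both in the normalized setting. We take $\gamma$ as in Theorem \ref{thm:data}, with $\gamma=1/2$ if $sp=p-1$.

\begin{lemma}\label{lem:sup}
If $\fpl v=0$ weakly in $B_8$, then $\|v\|_{L^\infty(B_6)}+[v]_{C^{0,\gamma}(B_6)}\le CT(v)$.
\end{lemma}

\begin{proof}
Let $S(\rho)=\sup_{B_\rho}|v|$. Take $6\le\rho<\rho'\le7$, $R=(\rho'-\rho)/5$, $x\in B_\rho$ and $\tau\in(0,1)$. By Lemma \ref{lem:kernel}(b), we have $T(v;x,R)\le CR^{-C}T(v)$ and $\inf_{B_{\tau R}(x)}|v|\le C(\tau R)^{-C}T(v)$. Theorem \ref{thm:data} in $B_{5R}(x)$ gives
\[
|v(x)|\le C\tau^\gamma S(\rho')+C(\tau R)^{-C}T(v).
\]
Fixing $\tau$ small, we get $S(\rho)\le\frac12S(\rho')+C(\rho'-\rho)^{-C}T(v)$. The standard absorption lemma \cite[Lemma 6.1]{Gi} yields $S(13/2)\le CT(v)$. The H\"older bound now follows from Theorem \ref{thm:data} with $R=1/10$.
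\end{proof}

\begin{lemma}\label{lem:pos}
There are $\sigma,c_1>0$, depending on $N,s,p$, such that the following holds. If $\fpl v=0$ weakly in $B_8$ and $T(v_-)\le\sigma T(v)$, then $v\ge c_1T(v)$ in $B_4$.
\end{lemma}

\begin{proof}
We may assume $T(v)=1$. Fix an integer $m$ with $m(p-1)>N/\gamma$. We will choose first $\lambda$ and then $\sigma\le\lambda$ small. For $i\ge0$ put
\[
\lambda_i=2^{-i}\lambda,\qquad U_i=B_{5-i/(2m)},\qquad Y_i=\mu(\{v<\lambda_i\}\cap U_i).
\]
By Lemma \ref{lem:sup}, for $x\in B_5$ we have $v_-\ge v_-(x)/2$ in the ball of radius $cv_-(x)^{1/\gamma}$ around $x$. So $v_-(x)^{p-1+N/\gamma}\le C\sigma^{p-1}$, and we may assume $v_-\le\lambda_m$ in $B_5$.

Let $i<m$ and $g=(\lambda_i-v)_+$, so that $g\le2\lambda_i$ in $B_5$. Since $T(v)=1$ and $T(v_-)\le\lambda$, for small $\lambda$ we have
\begin{equation}\label{eq:tails}
\int_X(v-\lambda_i)_+^{p-1}k\ge c,\qquad\int_Xg^{p-1}k\le C\lambda^{p-1}.
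\end{equation}
Let $\eta:X\to[0,1]$ be $4m$-Lipschitz, equal to $1$ in $U_{i+1}$, with support at distance at least $1/(4m)$ from $X\setminus U_i$. We test the equation of $\lambda_i-v$ with $\varphi=\eta^qg$. Up to exchanging $x$ and $y$, three kinds of pairs contribute.
\begin{itemize}
\item If $g(x)>0=g(y)$, the integrand is at least $(v(y)-\lambda_i)_+^{p-1}\varphi(x)K$.
\item If $g(x),g(y)>0$ and $y\notin U_i$, it is at least $-g(y)^{p-1}\varphi(x)K$.
\item If $g(x),g(y)>0$ and $x,y\in U_i$, it is at least $-C\lambda_i^pd^pK$, by Lemma \ref{lem:alg} with $\xi=0$.
\end{itemize}
By Lemma \ref{lem:kernel}(b),(c),(d) and \eqref{eq:tails}, it follows that $(c-C\lambda^{p-1})\int\varphi\le C\lambda_i^pY_i$. Since $\int\varphi\ge\lambda_{i+1}Y_{i+1}$, for small $\lambda$ we get $Y_{i+1}\le C\lambda^{p-1}Y_i$. Thus $Y_m\le C\lambda^{m(p-1)}$.

If $v(x)<\lambda_{m+1}$ at some $x\in B_4$, then Lemma \ref{lem:sup} gives $Y_m\ge c\lambda^{N/\gamma}$. By the choice of $m$, this is impossible for small $\lambda$. We take $c_1=\lambda_{m+1}$.
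\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Fix a point of $B_R(o)$, take it as the new centre, and rescale so that $\min\{R/8,\kappa^{-1/2}\}$ becomes $1$. We are then in the normalized setting, $u$ is a solution in $B_8$, and we must prove $|\nabla u|(o)\le Cu(o)$. We may assume $\|u\|_{L^\infty(B_4)}+T(u)=1$. Lemma \ref{lem:sup} gives $T(u)\ge c$, and then Lemma \ref{lem:pos} gives $u(o)\ge c$. By Theorem \ref{thm:lip}, it remains to prove \eqref{eq:RH} with $\Lambda=\Lambda(N,s,p)$.

Let $|\xi|\le2$ and $v=u-\xi$. The left-hand side of \eqref{eq:RH} is $T(v)^{p-1}\le C$, which settles the case $p\le2$. Let $p>2$. If $T(v_-)>\sigma T(v)$, we use that $v_-\le2$ in $X$ to get
\[
T(v)^{p-1}\le\sigma^{1-p}\int_Xv_-^{p-1}k\le2\sigma^{1-p}\int_X|v|^{p-2}k.
\]
Otherwise $v\ge c_1T(v)$ in $B_4$ by Lemma \ref{lem:pos}, and so $\int_X|v|^{p-2}k\ge cT(v)^{p-2}\ge cT(v)^{p-1}$.
\end{proof}

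\begin{remark}
The two lemmas contain the Harnack inequality: if $\kappa R^2\le1$, $u\ge0$ in $X$ and $\fpl u=0$ in $B_{8R}$, then $\sup_{B_{4R}}u\le C(N,s,p)\inf_{B_{4R}}u$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Liouville theorems}

\begin{corollary}
Let $X$ be an $\mathrm{RCD}(0,N)$ space, and let $u$ be a weak solution of $\fpl u=0$ in $X$. Then $u$ is constant in each of the following cases:
\begin{itemize}
\item[\rm(a)] $u$ is bounded from one side;
\item[\rm(b)] $sp<p-1$, with no further assumption on $u$;
\item[\rm(c)] $sp>p-1$ and $u(y)/d(o,y)\to0$ as $d(o,y)\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) we may assume $u\ge0$, and we let $R\to\infty$ in Theorem \ref{thm:CY}. In the other cases, Lemma \ref{lem:sup} gives $[u]_{C^{0,\gamma}(B_R)}\le CR^{-\gamma}T(u;o,R)$ for all $R>0$. In case (b),
\[
\big(R^{-\gamma}T(u;o,R)\big)^{p-1}=\int_{R^2}^\infty e^{t\Delta}\big[|u|^{p-1}\big](o)\dd\nu\longrightarrow0\qquad\text{as }R\to\infty.
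\]
In case (c) we have $\gamma=1$, and $|u|\le\tau d(o,\cdot)+C_\tau$ for each $\tau>0$. Since $\kappa=0$, \eqref{eq:G} holds for all $t$ by scaling, so $e^{t\Delta}[d(o,\cdot)^{p-1}](o)\le Ct^{(p-1)/2}$. Hence $R^{-1}T(u;o,R)\le C(\tau+C_\tau/R)$. We let $R\to\infty$ and then $\tau\to0$.
\end{proof}

Linear functions in $\R^n$ show that the growth condition in (c) is sharp.

\subsection{Convex domains}

The closure of a convex domain of $\R^n$, with the Euclidean distance and the Lebesgue measure, is an $\mathrm{RCD}(0,n)$ space whose heat semigroup is the Neumann one. In this case \eqref{eq:op} is the Neumann version of the spectral-type operator of \cite[Section 6]{dTGV}. Theorems \ref{thm:data}, \ref{thm:lip} and \ref{thm:CY} then hold in relative balls, that is, up to the boundary. The constants do not depend on the domain, which need not be smooth.

\section{Final comments and open problems}\label{sec:final}

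\noindent{\bf The idea of the proof.} Formally, a fractional $p$-harmonic function solves the scalar equation $G_0(x,u(x))=0$. Its Lipschitz constant is therefore governed by the ratio $|\nabla_xG_r|/\partial_\xi G_r$ as $r\to0$, and $M$-monotonicity says that this ratio is at most $M$. The coupling of heat kernels is used twice. If $u$ is close to an $M$-Lipschitz function, adding one more dyadic range of times to $G_r$ hardly increases the ratio. In turn, a bound on the ratio produces a Lipschitz solution of the split equation, and this is closer to $u$.

\smallskip
\noindent{\bf The role of curvature.} Volume doubling and two-sided Gaussian bounds do not suffice, even for $p=2$. The flat cone of angle $\alpha>2\pi$ has both properties. On it, the harmonic function $u=r^{2\pi/\alpha}\cos(2\pi\vartheta/\alpha)$ satisfies $e^{t\Delta}[u]=u$. Hence $(-\Delta_X)_2^su=0$ when $s>\pi/\alpha$, but $u$ is not Lipschitz at the vertex.

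\smallskip
\noindent{\bf The limit $s\to1$.} Our constants are not uniform as $s\to1$, because the reaction term disappears in that limit. So Theorem \ref{thm:CY} does not reprove the local results of \cite{CY,WZ,SV}. A uniform version remains open.

\smallskip
\noindent{\bf Solutions unbounded from both sides.} If $p\le2$ or $sp>p-1$, our results bound the Lipschitz constant of any fractional $p$-harmonic function by its tail. In the remaining range, for solutions unbounded from both sides, our bound also involves the constant in \eqref{eq:RH}. In $\R^n$ this dependence can be removed \cite{LOS}. We have not settled this point under a Ricci bound.

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:kernel}
In the normalized setting, let $0<r\le1$.
\begin{itemize}
\item[\rm(a)] $K_r(x,y)\le e^{Cd(x,x')/r}K_r(x',y)$ for all $x,x',y$. In particular, if $d(x,x')\le r$, then $|K_r(x,y)-K_r(x',y)|\le Cr^{-1}d(x,x')K_r(x,y)$.
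\item[\rm(b)] $ck(y)\le K_r(x,y)\le Cr^{-C}k(y)$ for $x\in B_8$ and $y\in X$. Also, $k\ge c$ in $B_8$.
\item[\rm(c)] $\int_XK_r(x,y)=\frac2{sp}r^{-sp}$, and $\int_Xd(x,y)^mJ_r(x,y)\le C_mr^{m-sp}$ for $m>sp$. The integrals are in $y$.
\item[\rm(d)] Let $x\in B_8$. If $d(x,y)\ge\tau>0$, then $K(x,y)\le C_\tau k(y)$. If $d(x,y)\ge1$ and $d(x,x')\le1/2$, then $|K(x,y)-K(x',y)|\le Cd(x,x')k(y)$.
\item[\rm(e)] Let $x\in B_8$. Then $\int_{B_r(x)}K_r(x,y)\ge cr^{-sp}$. Moreover, there is $c_0=c_0(N)>0$ such that $\int_{B_\varrho(x)\setminus Z}J_r(x,y)\ge c\varrho^{-sp}$ whenever $\varrho\le r$ and $\mu(Z)\le c_0\varrho^N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell=d(x,x')\le r$. We apply (H2) with the times $r^2$ and $r^2+r\ell$. By the semigroup property, $h_t(x,y)\le e^{C\ell/r}h_{t+r\ell}(x',y)$ for all $t\ge r^2$. The density of $\nu$ at $t$ is at most $e^{C\ell/r}$ times its density at $t+r\ell$. We integrate in $t$. For larger $\ell$ we subdivide a geodesic.

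(b) By (a), $K_1(x,\cdot)$ is comparable to $k$, and $K_r\ge K_1$. For $t\le1$, (H2) gives $h_t\le(2/t)^Ch_{t+1}$, so $K_r\le Cr^{-C}K_1$. The bound $k\ge c$ follows from (H1) with $1\le t\le2$.

(c) We use $e^{t\Delta}[1]=1$. Together with \eqref{eq:G}, it gives $e^{t\Delta}[d(x,\cdot)^m](x)\le C_mt^{m/2}$ for $t\le1$.

(d) The part $K_1$ of $K$ is covered by (a) and (b). For $t\le1$ and $d(x,x'')\le1/2$, (H2) gives $h_{4t}(x'',y)\le Ct^{-C}h_{4t+1}(x,y)$. By \eqref{eq:G} we then have $h_t(x,y)\le Ct^{-C}e^{-\tau^2/12t}h_{4t+1}(x,y)$. Applying \eqref{eq:G} along a geodesic from $x$ to $x'$, in steps of length at most $\sqrt t$, we get in the same way
\[
|h_t(x,y)-h_t(x',y)|\le Cd(x,x')\,t^{-C}e^{-1/48t}h_{4t+1}(x,y).
\]
We integrate against $\nu$ over $(0,1)$ and use $\int_0^1h_{4t+1}\dd t\le CK_1$.

(e) For $\varrho\le1$ and $\varrho^2/4\le t\le4\varrho^2$, (H1) gives $e^{t\Delta}[\chi_{B_\varrho(x)}](x)\ge c$ and $e^{t\Delta}[\chi_Z](x)\le C\varrho^{-N}\mu(Z)$. For the first claim we take $\varrho=r$ and integrate over $(r^2,4r^2)$. For the second we integrate over $(\varrho^2/4,\varrho^2)$.
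\end{proof}

\begin{lemma}\label{lem:alg}
Let $\xi\in\R$, $g_1,g_2\ge0$, $\eta_1,\eta_2\in[0,1]$ and $e=\max\{g_1,g_2\}|\eta_1-\eta_2|$. Then
\[
\big(\Phi(\xi+g_1-g_2)-\Phi(\xi)\big)\big(\eta_1^qg_1-\eta_2^qg_2\big)\ge-C\big(e^p+|\xi|^{p-2}e^2\big),
\]
where the last term is omitted if $p\le2$.
\end{lemma}

\begin{proof}
Exchanging the indices and the sign of $\xi$ if necessary, we may assume $\eta_1\ge\eta_2$. Let $\Theta$ be the first factor and $\beta=|g_1-g_2|$. The second factor equals $\eta_1^q(g_1-g_2)+g_2(\eta_1^q-\eta_2^q)$, so the product is at least $|\Theta|\eta_1^{q-1}(\eta_1\beta-qe)$. This is nonnegative unless $\eta_1\beta<qe$. In that case \eqref{eq:Phi} and $q-1=\max\{1,p-1\}$ give
\[
|\Theta|\eta_1^{q-1}\le C\big((\eta_1\beta)^{p-1}+|\xi|^{p-2}\eta_1\beta\big)\le C\big(e^{p-1}+|\xi|^{p-2}e\big),
\]
without the terms containing $\xi$ if $p\le2$. We multiply by $qe$.
\end{proof}

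\end{document}
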